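\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcM}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vsp}{\vspace{2mm}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Classification of primary Floer homology]
{Primary homoclinic Floer homology:\\ classification and invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Hohloch's primary Floer homology of a hyperbolic fixed point of a
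surface symplectomorphism and list exactly which graded groups occur. The
invariance theorem stated for this homology turns out to be false. After adding
the di-gons through the point at infinity to the boundary operator, we obtain a
homology whose invariance requires no isotopy at all.
\end{abstract}

\maketitle

\section{Introduction}

A single transverse intersection of the stable and unstable manifold of a
hyperbolic fixed point forces the complicated pattern of a horseshoe
\cite{smale}. In dimension two, this pattern is usually organised around its
primary intersection points, which are joined to the fixed point by disjoint
stable and unstable arcs, see Easton \cite{easton} and Collins \cite{collins}.

\vsp

On a surface, Lagrangian Floer homology can be computed by counting immersed
di-gons, see de Silva $\&$ Robbin $\&$ Salamon \cite{dsrs}. Hohloch \cite{ho1}
applied this idea to primary points and obtained {\em primary Floer homology}.
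She showed that it is well-defined and concentrated in six degrees, computed
examples and stated an invariance theorem. Her later works treat the action
filtration \cite{ho2}, torsion-freeness (for positive eigenvalues) and Morse
inequalities \cite{ho3}, and larger sets of generators \cite{ho4}. To our
knowledge, the groups have been determined only in examples. We determine them in
general and settle the question of their invariance.

\vsp

We use the setting of \cite{ho1}. Let $M$ be the symplectic plane or a closed
symplectic surface of genus at least one, and let $\phi$ be a smooth
symplectomorphism with hyperbolic fixed point $x$. Write $[p,q]_u$ and $[p,q]_s$
for segments of the unstable and stable manifold. A homoclinic point $p\neq x$ is
{\em contractible} if the loop $[x,p]_u\cup[x,p]_s$ is. It is {\em primary} if, in
addition, $]x,p[_u\,\cap\,]x,p[_s$ contains no contractible homoclinic point. If
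all primary points are transverse, their orbits generate a chain complex which is
graded by the Maslov index $\mu$ and whose boundary operator counts di-gons. Its
homology is $H_*(x,\phi)$.

The pair $(x,\phi)$ is {\em contractibly strongly intersecting (csi)} if each of
the two unstable branches meets each of the two stable branches in a contractible
homoclinic point. An {\em isotopy} is a smooth path of pairs
$(x_\tau,\Phi_\tau)$ with $x_\tau$ a hyperbolic fixed point of the
symplectomorphism $\Phi_\tau$. It is csi if all these pairs are.

\begin{Theorem}[Classification]\label{classification}
Let all primary points be transverse. Then $H_*(x,\phi)$ is free. If $(x,\phi)$
is csi, the Poincar\'e polynomial $\sum_l \rk H_l(x,\phi)\,t^l$ is one of
\begin{enumerate}[(a)]
\item $t(1+t)^2$ \ and \ $t^{-3}(1+t)^2$,
\item $j(t+t^{-2})+k(t^2+t^{-1})+(\rho-1)(t^2-t^{-2})$ \ with $j,k\geq1$,
$\rho\in\{0,1,2\}$.
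\end{enumerate}
Otherwise it is one of
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $t^l(1+t)$ with $l\in\{-3,-2,1,2\}$ \ and \
$j(t+t^{-2})+k(t^2+t^{-1})$ with $j,k\geq0$.
\end{enumerate}
Conversely, on every $M$ each of these polynomials is attained by a Hamiltonian
diffeomorphism.
\end{Theorem}

The proof compactifies the universal cover of $M$ to a sphere and also counts
the di-gons which contain the point at infinity. The generators stay the same
and are now graded by $\mu \bmod 4\in\{1,2,3\}$. We call the result the {\em
spherical} complex and denote its homology by $\bar H_*(x,\phi)$.

\begin{Theorem}[Invariance]\label{invariance}
Let all primary points be transverse. If $(x,\phi)$ is csi, the spherical complex
is the cellular chain complex of a two-dimensional torus $T$. The primary orbits
of positive Maslov index form a subcomplex $T_+$, and for $l=1,2,3$
\[
\bar H_l(x,\phi)\simeq H_{l-1}(T),\qquad
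H_l(x,\phi)\simeq H_{l-1}(T_+),\qquad
H_{l-4}(x,\phi)\simeq H_{l-1}(T,T_+).
\]
In particular, $\bar H_*(x,\phi)\simeq\bar H_*(y,\psi)$ for any two such csi
pairs, whether or not they are isotopic. If exactly one pair of branches has
contractible homoclinic points, then $\bar H_*$ is the homology of a circle,
shifted by one or two degrees. In all other cases it vanishes.
\end{Theorem}

In (b), the numbers $j$ and $k$ count the components of $T_+$ and of
$T\setminus T_+$, and $\rho$ is the rank of $H_1(T_+)\to H_1(T)$.

\vsp

The passage to the sphere cannot be avoided. According to \cite[Theorem 2]{ho1},
on a closed surface, two csi pairs with transverse primary points have isomorphic
$H_*$ if they are joined by a csi isotopy. This statement is false, as the second
part of the next theorem shows.

\begin{Theorem}[Flexibility]\label{flexibility}
\mbox{}
\begin{enumerate}[(1)]
\item Two csi pairs which are joined by an isotopy are joined by a csi isotopy.
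\item Let $(x,\phi)$ be csi. Every polynomial in (a) and (b) is attained by a pair
$(x,\psi)$ with transverse primary points which is csi isotopic to $(x,\phi)$.
Here $\psi\circ\phi^{-1}$ is Hamiltonian and supported in an arbitrarily small
disk.
\end{enumerate}
\end{Theorem}

The argument in \cite{ho1} relies on Remark 18(2) of that paper, which asserts
that adjacent primary points have relative Maslov index $\pm1$. However, the
di-gon between them may contain the point at infinity, and then the relative index
is $\pm3$. If this is excluded along the isotopy, the original conclusion holds
(Corollary \ref{salvage}). Our proofs use neither that remark nor the
classifications of immersions in \cite{ho1}.

\vsp

It is conjectured in \cite{ho1} that Hamiltonian diffeomorphisms are naturally csi
and that they satisfy $\rk H_*(x,\phi^n)=\rk H_*(x,\phi)$. The first statement
fails on an open set (Proposition \ref{notcsi}). As for the second, we compute the
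rank for all iterates of a csi pair and find Hamiltonian diffeomorphisms with
$\rk H_*(x,\phi^n)=2n+2$ (Theorem \ref{growth}).

\section{Primary points and di-gons}

In this section and the next, all primary points are assumed to be transverse.

\subsection{Coordinates and Maslov index}

Identify the universal cover of $M$ with the oriented plane and add a point
$\infty$ to obtain $S^2$. Choose a lift of $x$, again called $x$, and let $f$ be
the lift of $\phi$ fixing it. From now on, $W^u$ and $W^s$ are the invariant
manifolds of $(x,f)$. Their intersection points correspond to $x$ and the
contractible homoclinic points of $\phi$, and di-gons lift as well. So we may work
in the plane.

Parametrize $W^u$ and $W^s$ by injective immersions $\gamma_u,\gamma_s$ with
$\gamma_u(0)=x=\gamma_s(0)$ such that $(\dot\gamma_s(0),\dot\gamma_u(0))$ is a
positive basis. A point $p\in W^u\cap W^s$ then has {\em coordinates}
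$(u(p),s(p))$. These form a closed subset of the coordinate plane which meets each
horizontal and each vertical line at most once. Transverse points, in particular
$x=(0,0)$, are isolated in it.

The {\em type} of $p\neq x$ is the pair $(\al,\be)$ of signs of its coordinates.
It is {\em diagonal} if $\al=\be$ and {\em antidiagonal} otherwise. We say that
$q$ {\em dominates} $p$ if they have the same type, $|u(q)|<|u(p)|$ and
$|s(q)|<|s(p)|$. The primary points are those which are not dominated. Let
$R(p,q)$ be the open coordinate rectangle with opposite corners $p$ and $q$. We
say that $p$ and $q$ {\em see each other} if it contains no point of
$W^u\cap W^s$, i.e.\ if $]p,q[_u\,\cap\,]p,q[_s\,=\emptyset$.

\vsp

Let $\vartheta_u,\vartheta_s$ be continuous angle functions of
$\dot\gamma_u,\dot\gamma_s$. In dimension two, the Maslov index of a transverse
point is
\[
\mu(p)=\Big\lfloor\frac{\vartheta_s(s(p))-\vartheta_u(u(p))}{\pi}\Big\rfloor
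-\Big\lfloor\frac{\vartheta_s(0)-\vartheta_u(0)}{\pi}\Big\rfloor ,
\]
and $\mu(p,q)=\mu(p)-\mu(q)$. Thus $\mu(p,q)$ is odd if and only if $W^u$ crosses
$W^s$ at $p$ and $q$ in opposite directions.

Let $J(p,q)$ be the loop from $p$ to $q$ along $W^u$ and back along $W^s$. If $p$
and $q$ are transverse and see each other, $J(p,q)$ is the oriented boundary of a
unique closed disk $E(p,q)\subset S^2$. Let $\nu(p,q)\in\{1,2,3\}$ be one plus the
number of concave vertices of this disk. Hopf's Umlaufsatz, applied to the bounded
side of $J(p,q)$, gives
\begin{equation}\label{munu}
\mu(p,q)=\nu(p,q)-4\cdot\mathbf 1_{E(p,q)}(\infty).
\end{equation}
For primary $p$ set $E_p:=E(p,x)$ and $\nu(p):=\nu(p,x)$. Then
$\nu(p)\equiv\mu(p)\bmod4$, and $\mu(p)>0$ if and only if $\infty\notin E_p$. Both
indices are invariant under $f$. The vertex of $E_p$ at $x$ is convex exactly for
the diagonal types. Hence $\nu\in\{1,2\}$ for diagonal types and $\nu\in\{2,3\}$
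for antidiagonal types.

\subsection{The order of primary points}

Let $\mcP_{\al\be}$ be the set of primary points of type $(\al,\be)$, ordered by
$|u|$. Then $|s|$ is decreasing on $\mcP_{\al\be}$.

\begin{Lemma}\label{order}
Every homoclinic point $p\neq x$ is primary or dominated by a primary point. A
nonempty $\mcP_{\al\be}$ is order isomorphic to $\Z$, and $f^2$ acts on it by a
nontrivial translation. If $\mcP_{\al\be}$ and $\mcP_{\al'\be'}$ are nonempty, so
is $\mcP_{\al\be'}$.
\end{Lemma}

\begin{proof}
The point $p$ and the points dominating it form a compact set, and a minimum of
$|u|+|s|$ on this set is primary. Being dominated is an open condition, so the
primary points form a closed set. They are isolated, so only finitely many lie
between $p$ and $f^2(p)$. Moreover, $|u(f^{2n}p)|$ increases from $0$ to $\infty$
as $n$ runs through $\Z$. This proves the second claim. Finally, by the
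$\lam$-lemma \cite{palis}, a branch of $W^u$ which crosses $W^s$ transversely
contains arcs $C^1$-close to any given compact arc of $W^u$. Apply this to the
branch $\al$ and an arc around a point of $\mcP_{\al'\be'}$.
\end{proof}

So zero, one, two or four types occur, and if there are two, they share a branch.
Unless zero or four occur, $f$ preserves each branch.

Denote by $p^+$ and $p^-$ the successor and predecessor of $p\in\mcP_{\al\be}$.
The first claim of Lemma \ref{order} implies:
\begin{equation}\label{gap}
\text{no point of the type of $p$ has } |u|<|u(p^+)| \text{ and } |s|<|s(p)|.
\end{equation}
Let $\pi_u(p)$ be the point of $\mcP_{\al,-\be}$ with the largest $|u|$ below
$|u(p)|$. Let $\pi_s(p)$ be the point of $\mcP_{-\al,\be}$ with the largest $|s|$
below $|s(p)|$. They are defined whenever these sets are nonempty.

\begin{Lemma}\label{see}
The pairs of distinct primary points which see each other are $\{p,p^+\}$,
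$\{p,\pi_u(p)\}$ and $\{p,\pi_s(p)\}$. For any other pair $\{p,q\}$, the rectangle
$R(p,q)$ contains $x$ or a primary point.
\end{Lemma}

\begin{proof}
Let $|u(q)|<|u(p)|$. If the types are equal, then either $p=q^+$ and \eqref{gap}
applies, or $q^+\in R(p,q)$. If they differ in both signs, then $x\in R(p,q)$.
Suppose that they share only the unstable branch. The part of $R(p,q)$ in the
quadrant of $p$ is free of homoclinic points since $p$ is primary. The part in the
quadrant of $q$ is given by $|u(q)|<|u|<|u(p)|$ and $|s|<|s(q)|$. If
$q=\pi_u(p)$, it is free of homoclinic points by \eqref{gap}. Otherwise it
contains $q^+$. A shared stable branch is treated symmetrically.
\end{proof}

\begin{Lemma}\label{parity}
The indices $\mu(p,p^+)$, $\mu(\pi_u(p))$ and $\mu(\pi_s(p))$ are odd.
\end{Lemma}

\begin{proof}
By \eqref{gap}, the arc $]p,p^+[_u$ misses the Jordan curve $J(p,x)$. So it
arrives at $p^+\in\,]x,p[_s$ from the side of $[x,p]_s$ to which it departed at
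$p$. The crossings at $p$ and $p^+$ therefore have opposite directions. Likewise,
for $q=\pi_u(p)$, the arc $]x,q[_s$ misses $J(p,x)$ by \eqref{gap} applied to $q$.
It arrives at $q\in\,]x,p[_u$ from the side of $[x,p]_u$ to which it departed at
$x$, so $\mu(q)$ is odd. The case of $\pi_s$ is symmetric.
\end{proof}

\subsection{Di-gons on the sphere and in the plane}

As in \cite{ho1}, for $\mu(p,q)=1$ let $\mcM(p,q)$ be the space of orientation
preserving immersed di-gons in the plane with convex vertices $p,q$ and boundary
$J(p,q)$. We compare them with the disks $E(p,q)$ by means of winding numbers, as
is done for lunes in \cite{dsrs}.

\begin{Lemma}\label{digon}
Let $p\neq q$ be primary.
\begin{enumerate}[(1)]
\item If $p$ and $q$ see each other, then both vertices of $E(p,q)$ are convex if
and only if $\nu(p)=\nu(q)+1$. In that case $E_q\subset E_p$.
\item We have $\mu(p,q)=1$ and $\mcM(p,q)\neq\emptyset$ if and only if $p$ and $q$
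see each other, $\nu(p)=\nu(q)+1$, and $\mu(p)$, $\mu(q)$ have the same sign.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) As chains, $J(p,q)=J(p,x)-J(q,x)$. Hence, away from these loops,
$\mathbf 1_{E(p,q)}=\mathbf 1_{E_p}-\mathbf 1_{E_q}+\kappa$ with a constant
$\kappa\in\Z$. Evaluating at $\infty$ and using \eqref{munu} gives
$\nu(p,q)=\nu(p)-\nu(q)+4\kappa$. All values of $\nu$ lie in $\{1,2,3\}$. So
$\nu(p,q)=1$ is equivalent to $\nu(p)-\nu(q)=1$, and then $\kappa=0$.

(2) Under the three conditions, $\mu(p,q)=1$. By (1) and \eqref{munu}, $E(p,q)$ is
an embedded di-gon avoiding $\infty$. Conversely, let $\mu(p,q)=1$ and
$v\in\mcM(p,q)$. Since $\mu$ omits the value $0$, the signs agree and
$\nu(p)=\nu(q)+1$. The number of preimages of a generic point under $v$ is the
winding number of $J(p,q)$, which equals $\mathbf 1_{E_p}-\mathbf 1_{E_q}\leq1$.
If $p$ and $q$ did not see each other, the two sides of $v$ would cross
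transversely by Lemma \ref{see}. One sector at this crossing would be covered
twice, a contradiction.
\end{proof}

\section{The primary complex as a cell complex}

\subsection{The spherical boundary operator}

Set $\bar m(p,q):=\pm1$ if the primary points $p,q$ see each other and
$\nu(p)=\nu(q)+1$, and $\bar m(p,q):=0$ otherwise. The sign is the one of
\cite[Section 3.2]{ho1}: it is positive if passing from $p$ to $q$ along a common
branch follows the dynamics, i.e.\ increases $|u|$ or decreases $|s|$. The
operator $\dbar p:=\sum_q\bar m(p,q)\,q$ commutes with $f$. The {\em spherical
complex} is the free group on the primary orbits, graded by $\nu$, with the
induced operator. Admitting disks which cover a marked point is an idea familiar
from Heegaard Floer theory \cite{os}.

By Lemma \ref{digon}(2), Hohloch's coefficient $m(p,q)$ equals $\bar m(p,q)$ if
$\mu(p)$ and $\mu(q)$ have the same sign, and vanishes otherwise.

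Call a primary point a {\em vertex}, an {\em edge} or a {\em face} if $\nu=1$, $2$
or $3$. By Lemma \ref{parity}, vertices and edges alternate in a diagonal type,
and edges and faces alternate in an antidiagonal type. Moreover, $\pi_u$ and
$\pi_s$ never take an edge as value. Lemma \ref{see} now yields
\begin{equation}\label{boundary}
\begin{aligned}
\dbar p&=p^+-p^- &&\text{for a diagonal edge $p$},\\
\dbar q&=\pi_s(q)-\pi_u(q) &&\text{for an antidiagonal edge $q$},\\
\dbar r&=r^+-r^-+\sum_{\pi_u(p)=r}p-\sum_{\pi_s(p)=r}p &&\text{for a face $r$}.
\end{aligned}
\end{equation}
The sums run over edges $p$. Terms belonging to a type which does not occur are
omitted.

\subsection{The torus}

\begin{Proposition}\label{torus}
If all four types occur, the primary points are the cells of a cylinder
$\tilde T$, and $\dbar$ is its cellular boundary operator. The map $f$ induces a
free action of $\Z$ on $\tilde T$ whose quotient $T$ is a torus.
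\end{Proposition}

\begin{proof}
For each diagonal type, arrange its vertices and edges in their order along a
line. Now fix an antidiagonal type. Let $L_u$ and $L_s$ be the lines with which it
shares the unstable and the stable branch, and span a strip between them. For each
edge $q$ of the fixed type, draw an arc in the strip from $\pi_u(q)\in L_u$ to
$\pi_s(q)\in L_s$. Both endpoints are weakly increasing in $q$ and unbounded in
both directions. So the arcs can be drawn in their order, locally finite and with
disjoint interiors. They cut the strip into disks.

Label the disk between the arcs $r^-$ and $r^+$ by the face $r$. Its boundary
contains those edges $p$ of $L_u$ with $|u(r^-)|<|u(p)|<|u(r^+)|$. This condition
means $\pi_u(p)\in\{r^-,r\}$, which by Lemma \ref{parity} is equivalent to
$\pi_u(p)=r$. In the same way, the edges $p$ of $L_s$ in the boundary are those
with $\pi_s(p)=r$. Thus the cellular boundary is given by \eqref{boundary}.

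The two strips glue along the two lines to a cylinder $\tilde T$. Every edge
occurs in the boundary of two faces with opposite signs, so the faces are
coherently oriented. Since $f$ preserves all incidences with their signs, it
induces an orientation preserving cellular homeomorphism. By Lemma \ref{order},
the action is free, proper and cocompact. The quotient is a closed oriented
surface with the cylinder as an infinite cyclic cover, hence a torus.
\end{proof}

\subsection{Computation of the homology}

\begin{proof}[Proof of Theorem \ref{invariance} and of the restrictions in
Theorem \ref{classification}]
Let $\mu(p)>0$ and $\bar m(p,q)\neq0$. Then $\infty\notin E_p\supset E_q$, so
$\mu(q)>0$. Hence the orbits of positive index span a subcomplex of the spherical
complex. Hohloch's complex is the direct sum of this subcomplex, on which
$\mu=\nu$, and of the quotient complex, on which $\mu=\nu-4$.

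{\em Four types.} Proposition \ref{torus} gives the three isomorphisms in Theorem
\ref{invariance}. The cases $T_+=T$ and $T_+=\emptyset$ yield (a). Otherwise
$H_2(T_+)=0=H_0(T,T_+)$. The homology of $T_+$ is free, and so is
$H_l(T,T_+)\simeq H^{2-l}(T\setminus T_+)$. Let $j$ and $k$ be the numbers of
components of $T_+$ and $T\setminus T_+$, and let $\rho$ be the rank of
$H_1(T_+)\to H_1(T)$. The sequence of the pair reads
\[
0\to\Z\to\Z^k\to H_1(T_+)\to\Z^2\to H_1(T,T_+)\to\Z^j\to\Z\to0 .
\]
Therefore $H_1(x,\phi)$, $H_2(x,\phi)$, $H_{-1}(x,\phi)$ and $H_{-2}(x,\phi)$ have
the ranks $j$, $k-1+\rho$, $k$ and $j+1-\rho$. This is (b).

{\em One type.} By \eqref{boundary}, the spherical complex is the cellular complex
of a circle, placed in degrees $1,2$ for a diagonal type and in degrees $2,3$ for
an antidiagonal one. Its positive part is the whole circle, is empty, or consists
of $j\geq1$ possibly degenerate arcs. For a diagonal type this gives $t(1+t)$,
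$t^{-3}(1+t)$ or $j(t+t^{-2})$. For an antidiagonal type, multiply by $t$.

{\em Two types.} One is diagonal and the other is antidiagonal. Draw a single
strip as above, with an auxiliary line in place of the missing one. Divide by $f$
and collapse the auxiliary circle to a point $o$. This yields a disk $D$, and the
spherical complex is the cellular complex of $(D,o)$, which is acyclic. Let $D_+$
consist of $o$ and the positive cells, and let $j,k$ be its reduced Betti numbers
in degrees $0,1$. Since $H_l(D,D_+)\simeq\tilde H_{l-1}(D_+)$, the homology is
free with polynomial $j(t+t^{-2})+k(t^2+t^{-1})$.

If no type occurs, both complexes are zero.
\end{proof}

\section{Examples}

We realize all polynomials of Theorem \ref{classification} by compositions of
strongly hyperbolic folding maps. Their homoclinic points are coded as in Smale's
horseshoe \cite{smale}. For the order of the codes along the invariant manifolds
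of the H\'enon map, compare Sterling $\&$ Dullin $\&$ Meiss \cite{sdm}.

\subsection{Folds and words}

Orient the $(X,Y)$-plane by $dY\wedge dX$. Turning angles in this section are
measured from the $X$-axis towards the $Y$-axis.

A {\em fold} is a proper unit speed embedding
$c:\R\to\R\times\,]{-\frac12},\frac12[$ with $c(X)=(X,0)$ near $0$ which meets the
$Y$-axis in finitely many points $c(u_q)=(0,s_q)$. We require it to be horizontal
near these points and outside a compact set. The labels $q$ are its {\em letters},
and the origin is the {\em trivial} letter. The type of $q$ is the pair of signs
of $(u_q,s_q)$. Its index $\mu_q$ is defined by the angle $\pi\mu_q$ through which
$\dot c$ turns from $0$ to $u_q$. Set $\epsilon_q:=(-1)^{\mu_q}$.

The folds $A,A',B,B'$ make a single U-turn and have one nontrivial letter, denoted
by the same symbol. The fold $C$ has five nontrivial letters, with
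\[
u_{e'}<u_{b'}<0<u_b<u_e<u_a,\qquad s_e<s_b<0<s_{b'}<s_{e'}<s_a .
\]
Its U-turns join $0$ to $b$, $e$ to $a$ and $b'$ to $e'$ in $\{X>0\}$, and $0$ to
$b'$ and $b$ to $e$ in $\{X<0\}$. Both ends run off to the left. The types and
indices are as follows.
\[
\begin{array}{c|cccccc}
\text{letter}&A,\ a&A'&B,\ b&B',\ b'&e&e'\\ \hline
\text{type}&(+,+)&(-,-)&(+,-)&(-,+)&(+,-)&(-,+)\\
\text{index}&1&1&-1&-1&0&0
\end{array}
\]
We use only these folds and their images under reflections in the axes.

Thicken a fold to an area preserving embedding $h$ of a thin horizontal strip by
$h(X,Y):=c(X)+\eta\,n(X)$. Here $n$ is $\dot c$ turned through $\pi/2$, and $\eta$
is the small solution of $\eta-\kappa\eta^2/2=Y$, where $\kappa$ is the curvature.
For large $\lam$, the map $F_c(X,Y):=h(\lam X,Y/\lam)$ embeds the band
$\mcB:=\R\times[-1,1]$ into the $2/\lam$-neighbourhood of $c$, hence into itself.

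Given a sequence $S=c_1\cdots c_N$ of folds and a sign $\sigma$, set
\[
F:=\sigma\,F_{c_N}\circ\dots\circ F_{c_1}.
\]
Extend $S$ to all {\em times} $i\in\Z$ by $c_{i+N}(X):=\sigma c_i(\sigma X)$ and
write $F_i:=F_{c_i}$. Then $F^n=\sigma^nF_{nN}\circ\dots\circ F_1$. The origin is a
hyperbolic fixed point of $F$ whose eigenvalues have the sign $\sigma$. Its
unstable manifold lies in $\mcB$, and $\Sigma:=\{0\}\times[-1,1]$ is a forward
invariant stable arc. Each homoclinic orbit eventually lies in $\Sigma$, so the
notions of Section 2 make sense for $F$.

A {\em word} $w$ is a choice of a letter $w_i$ of $c_i$ for every $i\in\Z$ such
that the number of nontrivial letters is finite and positive. We list only the
nontrivial letters.

\begin{Lemma}\label{coding}
For large $\lam$, the homoclinic points of $F$ correspond bijectively to the
words, and $F$ shifts the time by $N$. They are transverse and satisfy
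\[
u(w)=\sum_i\lam^{-i}u_{w_i}\prod_{l<i}\epsilon_{w_l},\qquad
s(w)=\sum_i\lam^{i}s_{w_i}\prod_{l>i}\epsilon_{w_l},\qquad
\mu(w)=\sum_i\mu_{w_i}.
\]
\end{Lemma}

\begin{proof}
Fix $\delta>0$ such that each fold meets $\{|X|\leq2\delta\}$ only in horizontal
segments through its letters, and set $Q:=[-\delta,\delta]\times[-1,1]$. For large
$\lam$, a point of $\mcB$ which $F_i$ maps into $Q$ lies in $Q$, and near it
\[
F_i(X,Y)=\big(\epsilon_q(\lam X-u_q),\ s_q+\epsilon_qY/\lam\big)
\]
for a unique letter $q$ of $c_i$. So an orbit $z_i=(X_i,Y_i)=F_i(z_{i-1})$ which
tends to $0$ in both directions stays in $Q$ and defines a word. Conversely, given
a word, solve for $X_i$ backwards from $X_i=0$, $i\gg0$, and for $Y_i$ forwards
from $Y_i=0$, $i\ll0$. This gives a unique orbit. It satisfies $X_i=\lam^iu(w)$
for $i\ll0$ and $Y_i=\lam^{-i}s(w)$ for $i\gg0$. The derivatives along it are
diagonal, which proves transversality.

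For $i\gg0$ the stable arc from $0$ to $z_i$ is vertical, so $\pi\mu(w)$ is the
turning angle of the unstable arc. The map $(\lam X,Y/\lam)$ does not change the
turning angle of an arc with horizontal end tangents. Lifted to the universal
cover of $SL_2(\R)$, the derivative $Dh$ is the identity at $0$ and the rotation
through $\pi\mu_q$ near $(u_q,0)$. So step $i$ adds $\pi\mu_{w_i}$.
\end{proof}

For large $\lam$ the two sums are ordered lexicographically. We will use the
following rules, together with their counterparts for $s$ in reversed time.
\begin{enumerate}[(R1)]
\item The sign of $u(w)$ is that of the first letter. A word has smaller $|u|$ than
another one if it starts later, or at the same time with a letter of smaller $|u|$.
\item Let $w$ have at least two letters, the first of which, $q$, has odd index.
Then $|u(w)|$ is smaller than for the one-letter word $q$ if and only if the first
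two letters have the same sign of $u$.
\end{enumerate}
In particular, a word which dominates $w$ is supported in the time interval
spanned by $w$. Every letter of index $\pm1$ is a primary one-letter word.

\subsection{Primary words}

\begin{Lemma}\label{samesign}
For large $\lam$, the letters of a primary word either all have index $1$ or all
have index $-1$.
\end{Lemma}

\begin{proof}
Let $\Gamma_i$ be the loop which follows the unstable curve of time $i$ from $0$
to $z_i$, then runs horizontally to $\Sigma$, and returns along $\Sigma$. For
$i\gg0$ it is a Jordan curve. So there is $\varsigma\in\{\pm1\}$ such that, for
these $i$,
\begin{equation}\label{winding}
\text{the winding number $\Ind_{\Gamma_i}$ takes only the values $0$ and
$\varsigma$ on $\{|X|>\delta\}$.}
\end{equation}
Assume \eqref{winding} for some $i$ and set $q:=w_i$. Let $\Gamma(q)$ be the loop
which follows $c_i$ from $0$ to $u_q$ and returns along $\Sigma$. The cycle
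$\Gamma_i-F_i(\Gamma_{i-1})$ runs parallel to $\Gamma(q)$ at distance at most
$2/\lam$. The winding number of $F_i(\Gamma_{i-1})$ is
$\Ind_{\Gamma_{i-1}}\circ F_i^{-1}$ on $F_i(\mcB)$ and zero elsewhere.

Every component of the complement of $c_i$ and the $Y$-axis contains a point with
$|X|>\delta$ at distance more than $2/\lam$ from $c_i$. There
$\Ind_{\Gamma(q)}=\Ind_{\Gamma_i}$. So $\Ind_{\Gamma(q)}$ takes only the values
$0$ and $\varsigma$. This excludes $e$ and $e'$, whose loops have a transverse
double point and hence three winding numbers. For the other nontrivial letters it
determines the sign of $\mu_q$.

Finally, $F_i$ maps $\mcB\setminus Q$ far out along the ends of $c_i$. There
$\Gamma_i-F_i(\Gamma_{i-1})$ has winding number zero. So \eqref{winding} holds for
$i-1$, and the lemma follows by descending induction.
\end{proof}

Thus a primary word of index $\pm l$ has exactly $l$ letters. From now on, assume
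that all four types of words occur. Let $G_\pm$ be the graph whose vertices are
the letters of index $\pm1$, taken with their times, and whose edges are the
primary two-letter words in them. The {\em mirror image} of $F$ is its conjugate
by $(X,Y)\mapsto(X,-Y)$. Reflection reverses all indices and all di-gons. So it
transposes Hohloch's complex up to sign and replaces $t$ by $t^{-1}$ in the
Poincar\'e polynomial. In (b), it turns $(j,k,\rho)$ into $(k,j,2-\rho)$.

\begin{Lemma}\label{graph}
The graph $G_+$ is the $1$-skeleton of the preimage of $T_+$ in $\tilde T$. The
graph $G_-$ plays the same role for the mirror image.
\end{Lemma}

\begin{proof}
We must show that the endpoints of a positive edge $qq'$, with times $i<i'$, are
$q$ and $q'$. They are positive vertices, hence one-letter words, and a fold has
at most one letter of index $1$ of each type. If $q$ and $q'$ have the same type,
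then $qq'$ lies between them in the order of that type, by (R1) and (R2). No
letter of this type occurs between the times $i$ and $i'$, since it would dominate
$qq'$. So $q$ and $q'$ are the neighbours of $qq'$. If the types are opposite,
$|u(qq')|$ is larger than $|u(q)|$ by (R2), and smaller than $|u|$ of any earlier
letter by (R1). Hence $\pi_u(qq')=q$, and likewise $\pi_s(qq')=q'$.
\end{proof}

Call a letter {\em inner} if, among the nontrivial letters of its fold, it is the
closest to the origin both on its half of the curve and on its half of the
$Y$-axis. The letters $A,A',B,B',b,b'$ are inner.

\begin{Lemma}\label{edges}
Let $q,q'$ be inner letters of the same index at times $i<i'$. Then $qq'$ is
primary in each of the following cases.
\begin{enumerate}[(i)]
\item $i'=i+1$.
\item $q$ and $q'$ have the same type, and no word of this type is supported in
$]i,i'[$.
\end{enumerate}
\end{Lemma}

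\begin{proof}
Suppose that $w$ dominates $qq'$. It is supported in $[i,i']$. Since the letters
are inner, $w_i$ is $q$ or trivial, and $w_{i'}$ is $q'$ or trivial.

In case (i), this leaves $w=q$ or $w=q'$. Then $q$ and $q'$ share one sign of their
types, hence both, because their indices agree. But now (R2) shows that neither
dominates $qq'$.

In case (ii), (R2) gives $|u(w)|<|u(q)|$ and $|s(w)|<|s(q')|$. So $w$ has a first
letter after time $i$, and it has the same sign of $u$ as $q$. It also has a last
letter before time $i'$, with the same sign of $s$ as $q'$. If $w$ has letters in
$]i,i'[$, these form a word of the excluded type. Otherwise $w=qq'$. Both
alternatives are impossible.
\end{proof}

\subsection{Computation of examples}

Set $V:=AA'A$. For $S=V$, all four types occur and all indices are positive. So
$T_+=T$, and $F$ and its mirror image realize (a) for either sign $\sigma$.

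\begin{Proposition}\label{family}
Let $j,k\geq1$ and $\rho\in\{1,2\}$. For either sign $\sigma$, the sequence
\[
S=(VB)^k\,(CA')^{j-1}\,B'\,(BB')^{2-\rho}\,V
\]
realizes the polynomial (b) with the parameters $(j,k,\rho)$.
\end{Proposition}

\begin{proof}
We count components modulo the shift. References (i) and (ii) are to Lemma
\ref{edges}. We argue in one copy of $S$. For $\sigma=-1$ the neighbouring copies
are rotated through $\pi$, which does not affect the argument.

{\em The graph $G_-$.} Since $V$ supports words of all four types, no primary word
starts before and ends after a copy of $V$. These copies separate the letters of
index $-1$ into $k$ groups: $k-1$ single letters $B$, and the letters in
$B(CA')^{j-1}B'(BB')^{2-\rho}$. The last group is connected. Indeed, for $j=1$ this
follows from (i). For $j>1$, the initial $B$ is joined to the first $b$ and $b'$ by
(i). By (ii), successive letters $b$ are joined, so are successive letters $b'$,
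and the last $b'$ is joined to $B'$. The remaining letters are attached by (i). So
$G_-$ has $k$ components modulo the shift.

{\em The letters $a$ are isolated in $G_+$.} Consider a word $aq$ with $a$ at time
$i$ and $\mu_q=1$. If $q$ has type $(-,-)$, it is dominated by the letter $b$ at
time $i$. If $q$ has type $(+,+)$, it is dominated by this $b$ followed by the
letter $b'$ or $B'$ at time $i+2$. Similarly, a word $qa$ is dominated either by
the letter $b'$ at the time of $a$, or by the last preceding letter $b$ or $B$
followed by this $b'$.

{\em The rest of $G_+$.} By (i), each copy of $V$ is connected, and the last
letter of $S$ is joined to the first letter of the next copy. The gaps between
successive letters $A'$ in $S$ are among
\[
ABA,\quad ABC,\quad C,\quad B'(BB')^{2-\rho}A,\quad ABB'(BB')^{2-\rho}A .
\]
A word of type $(-,-)$ in a gap would need a letter with $u<0$ at a strictly
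earlier time than a letter with $s<0$. This happens only in the last gap of $S$
and only if $\rho=1$. All other gaps are bridged by (ii). Modulo the shift, the
letters $A,A'$ therefore form one component, and $G_+$ has $j$ components.

{\em The rank of $H_1(T_+)\to H_1(T)$.} By (i) and (ii), the three letters of $V$
span a triangle in $G_+$. Its edges $AA'$ and $A'A$ cross the two strips of
$\tilde T$ once each, so it generates $H_1(\tilde T)$. The rank is thus at least
one. If $\rho=2$, then $G_+$ also contains a path from a vertex to its image under
$F$, and the rank is two. If $\rho=1$, then $B'BB'$ spans a triangle of the same
kind in $G_-$. So the rank is at least one for the mirror image, hence exactly one
for $F$.
\end{proof}

The mirror images give the case $\rho=0$. In these examples, the type $(+,+)$
contains the letter $A$ of index $1$ and a word $BB'$ or $Bb'$ of index $-2$. Hence
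there are adjacent primary points of relative index $\pm3$.

\subsection{Realization on a surface}

\begin{Lemma}\label{implant}
Let $x$ be any hyperbolic fixed point of $\phi$, and let $F$ be as above, with
$\sigma$ the sign of the eigenvalues at $x$. Then there is a Hamiltonian isotopy
$g_\tau$, supported in an arbitrarily small disk, such that $(x,g_\tau\circ\phi)$
is an isotopy and $\psi:=g_1\circ\phi$ has the following property. Its primary
points are transverse and agree with those of $F$, including their orders, indices
and $\Z$-action.
\end{Lemma}

\begin{proof}
Choose a compact backward invariant arc $U\subset W^u(0,F)$ such that, for each
type, $U\cap\Sigma$ contains a primary point $p$ and its image $F^2(p)$. Let
$K\subset\mcB$ be a rectangle containing $U\cup\Sigma$. Work in a Darboux chart
centred at $x$ and set $F^\epsilon(z):=\epsilon F(z/\epsilon)$.

For small $\epsilon$, we join $\phi|_{\epsilon K}$ to $F^\epsilon|_{\epsilon K}$
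through area preserving embeddings which fix $0$ with hyperbolic derivative. First
use $\theta^{-1}\phi(\theta z)$ with $\theta$ decreasing from $1$ to $0$. Then use
a path of hyperbolic matrices in $SL_2(\R)$ from $D\phi(0)$ to $DF(0)$. Finally
use $\theta^{-1}F^\epsilon(\theta z)$ with $\theta$ increasing to $1$. Since $K$
is simply connected, this path is generated by Hamiltonians. Cutting them off in
the chart defines $g_\tau$.

Now $\epsilon U$ and $\epsilon\Sigma$ are unstable and stable arcs of $\psi$. They
lie in a disk, which lifts to the universal cover. So a point of their
intersection is primary for $\psi$ if and only if it is primary for $F^\epsilon$,
and it has the same index. Every primary orbit of $\psi$ has a representative
between some $p$ and its second iterate, hence in this intersection.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{classification}]
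Apply Lemma \ref{implant} to a Hamiltonian $\phi$ having a hyperbolic fixed point
with positive eigenvalues. This realizes (a) and (b), and with them the polynomials
in (c) with $j,k\geq1$.

For the others, we remove all types but one from such a map $\psi$. Choose compact
arcs in the two branches of this type, starting at $x$ and containing a primary
point together with its image. On each of the two other branches take a point $y$
close to $x$. Let $g$ be a Hamiltonian diffeomorphism which is supported near the
two short segments between $y$ and $\psi(y)$, preserves the local invariant
manifolds, and maps $\psi(y)$ to $y$. Its support can be kept away from the chosen
arcs, so $g\circ\psi$ has the same primary points of the chosen type. Each of the
two other branches is now a short segment ending at another fixed point, and it
carries no homoclinic point.

For $S=V$, the types $(+,+)$ and $(+,-)$ give $t(1+t)$ and $t^2(1+t)$. Now take
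the sequence of Proposition \ref{family} with $k=1$, $\rho=2$ and keep the type
$(+,+)$. Its circle contains a negative edge. Its positive part consists of the
$j-1$ isolated letters $a$ and one arc through the letters $A$. This gives
$j(t+t^{-2})$. The mirror images give the remaining nonzero polynomials, and
shortening all four branches gives $0$.
\end{proof}

\section{Invariance}

\subsection{Flexibility of csi isotopies}

The idea is to create auxiliary homoclinic orbits near the fixed point and to
carry them along the isotopy.

\begin{proof}[Proof of Theorem \ref{flexibility}]
(1) Let $(x_\tau,\Phi_\tau)$ be an isotopy with csi endpoints. Choose a smooth
family of charts centred at $x_\tau$ in which the local unstable and stable
manifolds are the first and second axis. There are $r>0$ and $\theta<1$ such that,
in the disk of radius $r$, the map $\Phi_\tau$ multiplies lengths on the stable
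axis by at most $\theta$, and $\Phi_\tau^{-1}$ does so on the unstable axis. For
$\tau=0$ and $\tau=1$, select a contractible homoclinic point of each type. After
shrinking $r$, their orbits meet the disk only in the axes.

Choose four distinct radii $r_{\al\be}\in\,]\theta r,r[$ whose circles avoid the
selected orbits. Consider the four disjoint quarter circles from
$y_{\al\be}:=(\al r_{\al\be},0)$ to $y'_{\al\be}:=(0,\be r_{\al\be})$. Let
$(g_{\tau,\xi})_{\xi\in[0,1]}$ be Hamiltonian isotopies, smooth in $\tau$, which
carry each $y_{\al\be}$ along its quarter circle to $y'_{\al\be}$. We take their
supports so close to these arcs that they avoid the disk of radius $\theta r$ and,
for $\tau=0,1$, the selected orbits.

The backward iterates of $y_{\al\be}$ and the forward iterates of $y'_{\al\be}$
lie in the disk of radius $\theta r$. Therefore
\[
\dots,\ \Phi_\tau^{-2}(y_{\al\be}),\ \Phi_\tau^{-1}(y_{\al\be}),\ y'_{\al\be},\
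\Phi_\tau(y'_{\al\be}),\ \dots
\]
is a homoclinic orbit of $g_{\tau,1}\circ\Phi_\tau$, and $y'_{\al\be}$ has type
$(\al,\be)$. It is contractible since it lifts to a single copy of the chart. Now
concatenate the paths
\[
\xi\mapsto g_{0,\xi}\circ\Phi_0,\qquad
\tau\mapsto g_{\tau,1}\circ\Phi_\tau,\qquad
\xi\mapsto g_{1,1-\xi}\circ\Phi_1
\]
and reparametrize to make the result smooth. The germs at the fixed points are
those of the given isotopy. The first and third path are csi thanks to the
selected orbits, and the second thanks to the new ones.

(2) By Section 4.3, each polynomial in (a) and (b) is realized by some $F$ with
the required sign $\sigma$. Apply Lemma \ref{implant} and then (1).
\end{proof}

The simplest counterexample to \cite[Theorem 2]{ho1} is obtained by implanting the
map with $S=V$ and its mirror image into the same pair. The two results are csi
isotopic, but their homologies are nonzero in the degrees $1,2,3$ and $-3,-2,-1$,
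respectively.

\subsection{Invariance of the original groups}

The conclusion of \cite[Theorem 2]{ho1} holds under the following condition.

\begin{Corollary}\label{salvage}
Let $(x_\tau,\Phi_\tau)$ be an isotopy whose endpoints have only transverse primary
points. Assume that for each $\tau$ and each type there are transverse primary
points of this type, and that their Maslov indices all have the same sign. Then
$H_*(x_0,\Phi_0)\simeq H_*(x_1,\Phi_1)$.
\end{Corollary}

\begin{proof}
A transverse primary point persists under small perturbations as a primary point
of the same index, because its two compact arcs meet only in their endpoints. So
the four signs do not depend on $\tau$. At both ends, the preimage of $T_+$ is the
union of those lines and open strips of $\tilde T$ whose sign is positive. Hence
the pairs $(T,T_+)$ are homeomorphic, and Theorem \ref{invariance} applies.
\end{proof}

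\section{Dynamics and primary Floer homology}

\subsection{Growth under iteration}

Let $(x,\phi)$ be csi with transverse primary points. For a component $K$ of $T_+$
or of $T\setminus T_+$, let $d_K\Z$ with $d_K\geq0$ be the image of $\pi_1(K)$ in
the deck group of $\tilde T\to T$. Recall that $\gcd(n,0)=n$.

\begin{Theorem}\label{growth}
Let $n\geq1$. In case (a), $\rk H_*(x,\phi^n)=4$. In case (b),
\[
\rk H_*(x,\phi^n)=2\sum_K\gcd(n,d_K).
\]
So the rank is either periodic in $n$ or grows linearly. On every $M$ there is a
Hamiltonian diffeomorphism with $\rk H_*(x,\phi^n)=2n+2$ for all $n\geq1$.
\end{Theorem}

\begin{proof}
The torus of $\phi^n$ is $\tilde T/f^n$, and the preimage of $K$ in it has
$\gcd(n,d_K)$ components. A polynomial in (b) has total rank $2(j+k)$, which
proves the formula. For the example, implant the map of Proposition \ref{family}
with $j=k=1$ and $\rho=2$. Then $d_K=1$ for $K=T_+$, since $G_+$ joins a vertex to
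its image. The triangles in the copies of $V$ cut $\tilde T$ into bounded pieces,
so $d_K=0$ for $K=T\setminus T_+$.
\end{proof}

\subsection{Hamiltonian diffeomorphisms need not be csi}

For a generic Hamiltonian diffeomorphism of a closed surface, every hyperbolic
periodic point has transverse homoclinic points, see Xia \cite{xia} and Le Calvez
$\&$ Sambarino \cite{lcs}. The csi property, however, is not generic.

\begin{Proposition}\label{notcsi}
On each closed surface of genus at least one, there is a nonempty $C^\infty$-open
set of Hamiltonian diffeomorphisms with a hyperbolic fixed point which is not csi.
\end{Proposition}

\begin{proof}
Take a Morse function with a saddle $x$ whose level component is a figure eight,
formed by a contractible loop and a noncontractible loop $\ell$. Let $\phi_0$ be
the time-one map of its Hamiltonian flow, and let $U_0$ be a thin invariant
neighbourhood of the figure eight. The periods of closed orbits tend to infinity as
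they approach the figure eight. So there is a smaller invariant neighbourhood
whose three boundary curves have Diophantine rotation numbers and nonzero twist. By
Moser's theorem \cite{moser}, such curves persist under $C^\infty$-small exact
perturbations. Hence every Hamiltonian $\phi$ close to $\phi_0$ has an invariant
neighbourhood $U_\phi\subset U_0$ of the continuation of $x$.

In the universal cover, the component of the preimage of $U_0$ containing $x$ is a
strip with holes. A lifted transversal to the flow across $\ell$ cuts it in two.
Choose the transversal through the unstable branch along $\ell$, and let $U^+$ be
the half not containing $x$. The lift of $\phi_0$ maps $U^+$ into itself, at
positive distance from the other half. So, for $\phi$ close to $\phi_0$, the lift
$f$ maps the part of $U^+$ lying over $U_\phi$ into itself. This part contains a
fundamental domain of an unstable branch and stays away from the fixed point. That
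branch therefore misses $W^s$.
\end{proof}

\end{document}
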